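\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SW}{\operatorname{SW}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\title{Optimal Distortion of Participatory Budgeting\\ and Rank Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under unit-sum utilities, the best randomized rule for electing one of $m$ candidates from rankings has distortion $\Theta(\sqrt m)$. The corresponding question has remained open for two richer kinds of outcome. For participatory budgeting, the known bounds are $\Omega(\sqrt m)$ and $O(\sqrt m\log m)$. For social welfare functions, which output a ranking, they are $\Omega(\sqrt m)$ and $O(\sqrt m\log^{3/2}m)$. We show that the answer to both questions is $\Theta(\sqrt{m\log m})$. Both problems are therefore strictly harder than single-winner voting.

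First, when voters rank projects by value, a recursive rule achieves distortion $O(\sqrt{m\log m})$ under every downward-closed feasibility constraint, even for subadditive utilities. The matching lower bound needs only additive utilities and two distinct project costs. More precisely, if at most $k$ projects can be funded together, the optimal distortion is $\Theta(\sqrt{m\log(k+1)})$.

Second, the optimal distortion is also $\Theta(\sqrt{m\log m})$ when voters rank projects by value for money. Finally, we prove the same bound for social welfare functions with unknown position weights. There, the lower bound survives if utilities are additive or if all voters share one weight vector, while the two assumptions together bring the distortion down to $\Theta(\sqrt m)$. Our upper-bound proofs resemble a scheme for analyzing recursive rules that Kizilkaya, Aggarwal, and Micha developed in the metric setting.
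\end{abstract}

\section{Introduction}

A ranked ballot says which of two options a voter prefers, but not by how much. The \emph{distortion} of a voting rule \citep{PR06} is the factor by which this missing information can reduce social welfare. In the classical version of the framework, each voter divides one unit of utility among $m$ candidates and reports only the induced ranking.

For a single winner, the picture is complete. \citet{BCHLPS15} showed that every randomized rule has distortion $\Omega(\sqrt m)$, and \citet{EKPS24} gave a rule with distortion $O(\sqrt m)$.

Many collective decisions have more structure. In \emph{participatory budgeting}, a city funds a set of projects whose total cost must fit a budget. \citet{BNPS21}, in work that first appeared in 2017, studied two ranked ballot formats for this problem: ranking by value, and ranking by value for money. They proved an upper bound of $O(\sqrt m\log m)$ for each. In \emph{rank aggregation}, the outcome is an ordered list, and the designer does not know how far down the list each voter will look. \citet{BPQ19} proved an upper bound of $O(\sqrt m\log^{3/2}m)$ for this problem. To our knowledge, these upper bounds have not been improved, and the best lower bound for all three settings is the $\Omega(\sqrt m)$ inherited from a single winner. It has thus been open whether budgets and rankings cost anything beyond single-winner voting. We show that they do, and determine how much.

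A related analysis appears in the recent work of \citet{KAM26} on rank aggregation with \emph{metric} costs. They fill a ranking recursively, and face the difficulty that the candidates used by an optimal solution may be removed along the way. Their solution is to avoid comparing each round with the best option still available. They use an inequality that holds against any benchmark, removed or not, and that leaves a remainder independent of the benchmark. They then bound the remainders of all rounds together, through order statistics and summation by parts over prefixes.

Our analysis for utilities has a similar shape. There is no triangle inequality here, so their veto-based inequality is unavailable, and harmonic scores play a similar role. The removed part of the benchmark is charged to the rounds that removed it. What survives is charged to the scores of all rounds together. The earlier rules guess one of logarithmically many scales, either a project cost or a prefix length, and this accounting makes the guess unnecessary.

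\paragraph{Contributions.}
We determine the optimal distortion of randomized rules, up to constant factors, in three settings. Table~\ref{tab:results} gives an overview.

\emph{1) Rankings by Value.}
We give a recursive rule with distortion $O(\sqrt{m\log m})$. It works for every downward-closed constraint and for subadditive utilities, and runs in polynomial time for budgets and matroids. We then prove a matching lower bound for budgets with two distinct costs and additive utilities. If no feasible set has more than $k$ projects, both bounds refine to $\Theta(\sqrt{m\log(k+1)})$, which interpolates between single-winner voting and general budgeting.

\emph{2) Rankings by Value for Money.}
The same recursion, with a cost-sensitive score, achieves distortion $O(\sqrt{m\log m})$. This is again optimal, so the two ballot formats have the same worst-case power.

\emph{3) Social Welfare Functions.}
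With unknown position weights and subadditive utilities, the optimal distortion is $\Theta(\sqrt{m\log m})$. The lower bound holds for additive utilities with voter-specific weights, and for submodular utilities with identical weights. With additive utilities and identical weights, the extra factor disappears.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Setting & Previous bounds & Optimal distortion\\
\midrule
Budgeting, by value & $\Omega(\sqrt m)$, $O(\sqrt m\log m)$ & $\Theta(\sqrt{m\log m})$\\
\quad at most $k$ projects fundable & & $\Theta(\sqrt{m\log(k+1)})$\\
\addlinespace[2pt]
Budgeting, by value for money & $\Omega(\sqrt m)$, $O(\sqrt m\log m)$ & $\Theta(\sqrt{m\log m})$\\
\addlinespace[2pt]
Social welfare functions & $\Omega(\sqrt m)$, $O(\sqrt m\log^{3/2}m)$ & $\Theta(\sqrt{m\log m})$\\
\quad additive, identical weights & & $\Theta(\sqrt m)$\\
\bottomrule
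\end{tabular}
\caption{Distortion of randomized rules with $m$ candidates. The previous upper bounds are from \citet{BNPS21} and \citet{BPQ19}, and the previous lower bound is from \citet{BCHLPS15}.}
\label{tab:results}
\end{table}

\paragraph{Related Work.}
\citet{AFSV21} survey the distortion literature. The works closest to ours are those of \citet{BNPS21} and \citet{BPQ19}, whose models we adopt. Their rules already combine harmonic scores with random selection from a shortlist. Harmonic scores, and mixing with a uniformly random candidate, go back to \citet{BCHLPS15}. So does the idea of hiding a small group of voters with strong preferences, which our lower bound applies at many scales at once.

\citet{BDG18} obtained distortion $O(\sqrt{m\log m})$ for committees and $O(\sqrt m\log m)$ for budgets with truthful mechanisms. They also proved an $\Omega(\sqrt{m\log m})$ lower bound for truthful ordinal mechanisms. Our lower bounds have the same order but assume nothing about incentives. Committees of fixed size were studied by \citet{CNPS17} and \citet{BHLS22}. The stable lotteries of \citet{CJMW20} were brought to distortion by \citet{EKPS24}, and we use them in Theorem~\ref{thm:k} and Proposition~\ref{prop:additive}.

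In the metric model \citep{ABEPS18}, \citet{GHK18} analyzed the recursive selection of committees. \citet{KAM26} showed that, with known weights, a recursive form of the veto rule of \citet{KK22} produces a whole ranking with the single-winner distortion of~$3$. Variants of stable lotteries also give the best randomized bound in that model \citep{CFHRWY26}.

\section{Preliminaries}\label{sec:prelims}

Let $[t]:=\{1,\ldots,t\}$ and $H_t:=\sum_{i=1}^t1/i$. For a score or cost function $\phi$ on candidates, we write $\phi(S):=\sum_{a\in S}\phi(a)$.

\paragraph{Elections.}
An election has a set $V$ of $n$ voters, a set $C$ of $m\ge2$ candidates (or projects), and a strict ranking $\succ_v$ of $C$ for each voter $v$. We write $a\succeq_vb$ if $a\succ_vb$ or $a=b$. The position of $a$ in $\succ_v$ is $\rk_v(a)$.

Each voter has a hidden utility function $u_v:2^C\to\mathbb R_{\ge0}$ with $u_v(\emptyset)=0$. It is monotone and \emph{subadditive}, that is, $u_v(S\cup T)\le u_v(S)+u_v(T)$. Writing $u_v(a)$ for $u_v(\{a\})$, it also satisfies $\sum_{a\in C}u_v(a)=1$. It is \emph{additive} if $u_v(S)=\sum_{a\in S}u_v(a)$ for all $S$. The \emph{social welfare} of a set $S$ is
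\[
\SW(S):=\frac1n\sum_{v\in V}u_v(S).
\]
This function is monotone and subadditive, and a uniformly random candidate has expected welfare exactly $1/m$. Unless stated otherwise, voters \emph{rank by value}: $a\succ_vb$ implies $u_v(a)\ge u_v(b)$.

\paragraph{Budgets.}
A \emph{constraint} is a family $\F\subseteq2^C$ of feasible sets that contains all singletons and is closed under taking subsets. A \emph{budget constraint} is given by costs $c(a)\in(0,1]$, with $\F=\{S:c(S)\le1\}$. Under a budget constraint, voters may instead \emph{rank by value for money}: $a\succ_vb$ implies $u_v(a)/c(a)\ge u_v(b)/c(b)$. A rule sees the election, the constraint, and any costs, and returns a random feasible set. Participatory budgeting is the case of budget constraints and additive utilities.

\paragraph{Rankings as Outcomes.}
A \emph{social welfare function} returns a random ranking $\sigma=(\sigma_1,\ldots,\sigma_m)$ of $C$. Let $\sigma[\ell]:=\{\sigma_1,\ldots,\sigma_\ell\}$. Each voter has hidden weights $\delta_{v1},\ldots,\delta_{vm}\ge0$ that sum to one, where $\delta_{v\ell}$ can be read as the probability that she looks at exactly $\ell$ positions. The welfare of $\sigma$ is
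\[
\SW(\sigma):=\frac1n\sum_{v\in V}\sum_{\ell=1}^m\delta_{v\ell}\,u_v(\sigma[\ell]).
\]
The weights are \emph{identical} if $\delta_{v\ell}$ does not depend on $v$. For additive utilities, summation by parts turns the inner sum into $\sum_jw_{vj}u_v(\sigma_j)$, with non-increasing position weights $w_{vj}=\sum_{\ell\ge j}\delta_{v\ell}$ and $w_{v1}=1$. This corresponds to the unit-top normalization of \citet{KAM26}.

\begin{definition}
The \emph{distortion} of a rule on an instance is the supremum, over all utilities consistent with the ballots (and all weights, for rankings), of the largest welfare of a feasible outcome divided by the expected welfare of the rule's outcome. The \emph{optimal distortion} of a class of instances is the infimum, over rules, of the worst distortion on that class.
\end{definition}

\paragraph{Single-Winner Review.}
We use two known tools, and include their short proofs. For $R\in[m]$, the \emph{truncated harmonic score} of candidate $a$ is
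\[
h_R(a):=\frac1n\sum_{v\in V}\frac{\one[\rk_v(a)\le R]}{\rk_v(a)}.
\]
Note that $h_R(C)=H_R$. We abbreviate $h:=h_m$.

\begin{lemma}[\citealp{BCHLPS15}]\label{lem:harmonic}
If voters rank by value, then $u_v(a)\le1/\rk_v(a)$ for all $v$ and $a$. In particular, $\SW(a)\le h(a)$.
\end{lemma}

\begin{proof}
The $\rk_v(a)$ candidates $b\succeq_va$ each have utility at least $u_v(a)$, and these utilities sum to at most one.
\end{proof}

For a tuple $X\in C^s$, write $a\succ_vX$ if $v$ strictly prefers $a$ to every entry of $X$.

\begin{lemma}[\citealp{CJMW20}]\label{lem:stable}
For every election and every integer $s\ge1$, there is a random tuple $X\in C^s$ such that, for all $a\in C$,
\[
\frac1n\sum_{v\in V}\Pr[a\succ_vX]\le\frac1s.
\]
\end{lemma}

\begin{proof}
By the minimax theorem, it suffices to find such an $X$ against each distribution $p$ of the candidate $a$. Draw the entries of $X$ independently from $p$. A voter strictly prefers at most one of the $s+1$ independent draws to all the others. By symmetry, this draw is $a$ with probability at most $1/(s+1)$.
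\end{proof}

\section{Rankings by Value}\label{sec:value}

We begin with voters who rank by value. We first analyze a recursive rule that applies to every constraint. We then sharpen it when feasible sets are small. Finally, we show that neither bound can be improved, even for participatory budgeting.

\subsection{General Recursion}

The procedure \textsc{RecursivePacking} takes a score $\phi:C\to\mathbb R_{\ge0}$, a number of rounds $D$, and an accuracy $\gamma\ge1$. It starts with $A_1:=C$. In round $j\in[D]$, it selects a feasible, possibly empty, set $S_j\subseteq A_j$ such that
\begin{equation}\label{eq:round}
\gamma\,\phi(S_j)\ge\phi(T)\qquad\text{for every feasible }T\subseteq A_j,
\end{equation}
and sets $A_{j+1}:=A_j\setminus S_j$. One can always take $\gamma=1$. A round takes polynomial time with $\gamma=2$ for budget constraints, by the standard greedy algorithm for knapsack, and with $\gamma=1$ for matroids.

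An optimal set need not be available in any round after the first. The next lemma applies to every benchmark, however much of it has been removed.

\begin{lemma}\label{lem:recursion}
For every $O\in\F$, the set $O':=O\cap A_{D+1}$ satisfies
\[
\SW(O)\le\sum_{j=1}^D\SW(S_j)+\sum_{a\in O'}\SW(a)
\qquad\text{and}\qquad
\phi(O')\le\frac{\gamma\,\phi(C)}{D}.
\]
\end{lemma}

\begin{proof}
We have $O\subseteq S_1\cup\cdots\cup S_D\cup O'$, so monotonicity and subadditivity give the first inequality. The set $O'$ is feasible and is contained in every $A_j$. Hence \eqref{eq:round} gives $\phi(O')\le\gamma\,\phi(S_j)$ in every round. Summing over the rounds, and using that the sets $S_j$ are disjoint, yields $D\,\phi(O')\le\gamma\,\phi(C)$.
\end{proof}

Our rule runs \textsc{RecursivePacking} with $\phi=h$ and $D:=\lceil\sqrt{\gamma mH_m}\,\rceil$. With probability $1/2$, it returns $S_j$ for a uniformly random $j\in[D]$. Otherwise, it returns a uniformly random singleton.

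\begin{theorem}\label{thm:value-ub}
For every constraint and subadditive utilities, this rule has distortion at most $2\lceil\sqrt{\gamma mH_m}\,\rceil$.
\end{theorem}

\begin{proof}
Let $Y:=\frac1D\sum_j\SW(S_j)$, so that the expected welfare of the rule is $\frac12(Y+\frac1m)$. For every $O\in\F$, Lemmas~\ref{lem:harmonic} and~\ref{lem:recursion} give
\[
\SW(O)\le DY+h(O')\le DY+\frac{\gamma H_m}{D}\le D\Bigl(Y+\frac1m\Bigr),
\]
where the last step uses $D^2\ge\gamma mH_m$.
\end{proof}

\subsection{Small Feasible Sets}

The logarithm in Theorem~\ref{thm:value-ub} is the total harmonic score of all $m$ positions. If feasible sets have at most $k$ elements, only the first $k^2$ positions need a score. A stable lottery takes care of the others.

\begin{theorem}\label{thm:k}
If every feasible set has at most $k$ elements, there is a rule with distortion at most $5\lceil\sqrt{mH_{k^2}}\,\rceil$ for subadditive utilities.
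\end{theorem}

\begin{proof}
If $k^2>m$, Theorem~\ref{thm:value-ub} with $\gamma=1$ suffices. Otherwise, set
\[
R:=k^2,\qquad D:=\lceil\sqrt{mH_R}\,\rceil,\qquad s:=\lceil\sqrt m/k\rceil.
\]
Then $\sqrt m\le ks\le2\sqrt m$ and $\sqrt m\le D$. Run \textsc{RecursivePacking} with $\phi=h_R$ and $\gamma=1$, and let $X$ be the random tuple from Lemma~\ref{lem:stable}. The rule returns a uniformly random $S_j$ with probability $1/5$, a uniformly random entry of $X$ with probability $2/5$, and a uniformly random singleton with probability $2/5$. Let $Y$ and $Y'$ be the expected welfare of the first and second options. The rule has expected welfare $\frac15(Y+2Y'+\frac2m)$.

We claim that, for every voter $v$, candidate $a$, and realization of $X$,
\begin{equation}\label{eq:three}
u_v(a)\le\frac{\one[\rk_v(a)\le R]}{\rk_v(a)}+\frac{\one[a\succ_vX]}{R}+\sum_{i=1}^su_v(X_i).
\end{equation}
If $\rk_v(a)\le R$, the first term suffices by Lemma~\ref{lem:harmonic}. If $\rk_v(a)>R$ and $a\succ_vX$, the second term suffices by the same lemma. In the remaining case, some entry satisfies $X_i\succeq_va$, and the third term suffices.

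Averaging \eqref{eq:three} over $v$ and $X$, and applying Lemma~\ref{lem:stable}, we obtain
\[
\SW(a)\le h_R(a)+\frac1{Rs}+sY'.
\]
Now fix $O\in\F$. Since $|O'|\le k$, Lemma~\ref{lem:recursion} gives
\[
\SW(O)\le DY+\frac{H_R}{D}+\frac1{ks}+ksY'.
\]
Both $H_R/D$ and $1/(ks)$ are at most $D/m$, and $ks\le2D$. Thus $\SW(O)\le D(Y+2Y'+\frac2m)$, which is $5D$ times the expected welfare of the rule.
\end{proof}

\subsection{A Matching Lower Bound}

All our lower bounds use one construction. A small hidden group of voters cares about a prefix of their ballots. The length of this prefix is one of $L$ scales, and each scale calls for different candidates. A rule must split its selection among the scales, whereas the optimum serves only the right one.

\paragraph{The Election.}
Fix $m\ge2^{12}$ and an integer $L$ with $1\le L\le\frac13\log_2m$. Let
\[
K:=2^L\qquad\text{and}\qquad N:=\lfloor\sqrt{m/L}\rfloor.
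\]
Since $\log_2x\le x/4$ for $x\ge16$, we have $L\le m^{1/3}/4$. Together with $K\le m^{1/3}$, this gives $LKN\le K\sqrt{mL}\le m/2$. Also $m/L\ge16$, so $N\ge\frac34\sqrt{m/L}$, and hence
\begin{equation}\label{eq:N}
\frac{m}{2L}\le N^2\le\frac mL.
\end{equation}

For each \emph{level} $j\in[L]$, create candidates $Z_j:=\{z_{j,t}:t\in[KN]\}$, and cut $Z_j$ into $KN/2^j$ \emph{blocks} of $2^j$ consecutive candidates. Let $Z:=\bigcup_jZ_j$. The remaining candidates form a set $E$ with $|E|\ge m/2$.

There is one voter $v=(t,e)$ for each pair in $[KN]\times E$. We call $e$ her \emph{lead}, and write $B_j(v)$ for the block of level $j$ that contains $z_{j,t}$. Each candidate of $Z_j$ thus lies in $B_j(v)$ for a $2^j/(KN)$ fraction of the voters. In the \emph{plain profile}, voter $v$ ranks
\[
B_1(v)\succ_vB_2(v)\succ_v\cdots\succ_vB_L(v)\succ_v\text{all other candidates},
\]
with a fixed order inside each part. The \emph{lead profile} is obtained by moving each voter's lead to the top of her ranking.

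\paragraph{The Utilities.}
A \emph{scenario} consists of a level $j$ and a collection $J$ of $K/2^j$ blocks of that level. Let $O_J$ be the union of these blocks, so $|O_J|=K$. A voter $v$ is \emph{active} if $B_j(v)\in J$. Exactly a $1/N$ fraction of the voters are active.

An active voter has an additive utility that divides her unit equally over the prefix of her ranking ending with $B_j(v)$. This prefix has $2^{j+1}-2$ candidates in the plain profile and $2^{j+1}-1$ in the lead profile. In both cases, each of its candidates has utility between $2^{-j-1}$ and $2^{-j}$. The utilities of inactive voters will depend on the application. Let
\[
\SW_{\mathrm{act}}(S):=\frac1n\sum_{v\text{ active}}u_v(S).
\]
A \emph{random scenario} is drawn by choosing $j$ uniformly, and then $J$ uniformly.

\begin{lemma}\label{lem:scales}
The following hold for both profiles.
\begin{enumerate}
\item[(i)] In every scenario, $\SW_{\mathrm{act}}(O_J)\ge\frac12\sqrt{L/m}$.
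\item[(ii)] For every fixed $S\subseteq Z$ with $|S|\le K$, a random scenario has $\E[\SW_{\mathrm{act}}(S)]\le4/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $O_J$ contains the block $B_j(v)$ of each active voter, which gives her utility at least $2^j\cdot2^{-j-1}=1/2$. So $\SW_{\mathrm{act}}(O_J)\ge1/(2N)$, and (i) follows from \eqref{eq:N}.

For (ii), condition on the level $j$. Each voter $v$ is active with probability $1/N$, and if she is active, then
\[
u_v(S)\le2^{-j}\sum_{i\le j}|S\cap B_i(v)|.
\]
The right side does not depend on $J$. The average of $|S\cap B_i(v)|$ over all voters is $|S\cap Z_i|\,2^i/(KN)$. Averaging over $j$ as well, we obtain
\begin{align*}
\E[\SW_{\mathrm{act}}(S)]
&\le\frac1L\sum_{j=1}^L\frac{2^{-j}}{N}\sum_{i\le j}\frac{|S\cap Z_i|\,2^i}{KN}\\
&=\frac1{LKN^2}\sum_{i=1}^L|S\cap Z_i|\sum_{j=i}^L2^{i-j}
\;\le\;\frac{2|S|}{LKN^2}\;\le\;\frac4m,
\end{align*}
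where the last step uses $|S|\le K$ and \eqref{eq:N}.
\end{proof}

\begin{theorem}\label{thm:value-lb}
Let $m\ge2^{12}$ and $1\le L\le\frac13\log_2m$, with $L$ an integer. There is a participatory budgeting instance with rankings by value and costs in $\{2^{-L},1\}$ on which every rule has distortion at least $\sqrt{mL}/12$.
\end{theorem}

\begin{proof}
Use the lead profile. Candidates in $Z$ cost $1/K$, and candidates in $E$ cost $1$. Each inactive voter has the additive utility that assigns $1$ to her lead and $0$ to every other candidate. In every scenario, all utilities are consistent with the ballots.

A feasible set $S$ contains at most $K$ candidates of $Z$ and at most one candidate of $E$. A candidate of $E$ has positive utility only for the voters whose lead it is, so it contributes at most $1/|E|\le2/m$ to the welfare. Candidates of $Z$ have positive utility only for active voters. By Lemma~\ref{lem:scales}(ii), every fixed feasible set therefore has expected welfare at most $6/m$ in a random scenario.

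The ballots and costs are the same in all scenarios, so the output distribution of a rule is the same as well. Hence, in some scenario, the rule has expected welfare at most $6/m$. In that scenario $O_J$ is feasible, and Lemma~\ref{lem:scales}(i) gives $\SW(O_J)\ge\frac12\sqrt{L/m}$. The ratio is at least $\sqrt{mL}/12$.
\end{proof}

\begin{corollary}\label{cor:value}
For $1\le k\le m$, the optimal distortion of participatory budgeting with rankings by value, over instances in which at most $k$ projects can be funded together, is $\Theta(\sqrt{m\log(k+1)})$. Over all instances, it is $\Theta(\sqrt{m\log m})$.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:k}. For $k=1$, the lower bound is the $\Omega(\sqrt m)$ single-winner bound of \citet{BCHLPS15}. For $k\ge2$ and $m\ge2^{12}$, apply Theorem~\ref{thm:value-lb} with $L=\lfloor\log_2\min\{k,m^{1/3}\}\rfloor$. Feasible sets then have at most $2^L\le k$ elements, and $L=\Omega(\log(k+1))$. Smaller values of $m$ affect only the constant.
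\end{proof}

The proof of Theorem~\ref{thm:value-lb} uses only that $O_J$ is feasible, and that a feasible set has at most $K$ members of $Z$ and one member of $E$. The same lower bound therefore holds for committees with two quotas, that is, for a partition matroid with two parts.

\section{Rankings by Value for Money}\label{sec:vfm}

We now turn to budget constraints with voters who rank by value for money. An expensive project can now be ranked low and still carry most of a voter's utility, so Lemma~\ref{lem:harmonic} fails. Lemma~\ref{lem:recursion} applies to any score, however, and we only need a new one.

Let $S_0:=\{a\in C:c(a)\le1/m\}$. This set is feasible. For $a\notin S_0$, define
\[
P_v(a):=\sum_{b\notin S_0:\;b\succeq_va}c(b)
\qquad\text{and}\qquad
g(a):=\frac1n\sum_{v\in V}\frac{c(a)}{P_v(a)},
\]
and set $g(a):=0$ for $a\in S_0$.

\begin{lemma}\label{lem:vfm}
We have $\SW(a)\le g(a)$ for all $a\notin S_0$, and $g(C)\le1+2\ln m$.
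\end{lemma}

\begin{proof}
Fix $v$ and $a\notin S_0$. Every $b\succeq_va$ has $u_v(b)\ge c(b)\,u_v(a)/c(a)$. Summing over such $b\notin S_0$ gives $1\ge P_v(a)\,u_v(a)/c(a)$. Rearranging and averaging over $v$ proves the first claim.

The second claim is trivial if $S_0=C$. Otherwise, fix $v$ and let $p_1<\cdots<p_r$ be the values of $P_v$ on $C\setminus S_0$. Then $p_1>1/m$ and $p_r\le m$, so
\[
\sum_{a\notin S_0}\frac{c(a)}{P_v(a)}=1+\sum_{i=2}^r\frac{p_i-p_{i-1}}{p_i}\le1+\ln\frac{p_r}{p_1}\le1+2\ln m.
\]
Averaging over $v$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:vfm}
The optimal distortion of participatory budgeting with rankings by value for money is $\Theta(\sqrt{m\log m})$. The upper bound is achieved in polynomial time and extends to subadditive utilities.
\end{theorem}

\begin{proof}
For the upper bound, run \textsc{RecursivePacking} with $\phi=g$, $\gamma=2$, and $D:=\lceil\sqrt{2m(1+2\ln m)}\,\rceil$. With probability $1/2$, return one of $S_0,S_1,\ldots,S_D$ uniformly at random. Otherwise, return a uniformly random singleton. Fix $O\in\F$. Applying Lemma~\ref{lem:recursion} to $O\setminus S_0$, and then Lemma~\ref{lem:vfm}, gives
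\[
\SW(O)\le\sum_{j=0}^D\SW(S_j)+\frac{2(1+2\ln m)}{D}\le\sum_{j=0}^D\SW(S_j)+\frac Dm.
\]
This is at most $2(D+1)$ times the expected welfare of the rule.

For the lower bound, let $m\ge2^{12}$ and use the plain profile with $L=\lfloor\frac13\log_2m\rfloor$. As before, candidates in $Z$ cost $1/K$ and candidates in $E$ cost $1$. An active voter assigns equal utility to a prefix of equally priced candidates, and zero to the rest, so her ballot is a ranking by value for money. Each inactive voter has the additive utility $u_v(a):=c(a)/c(C)$, which is consistent with every ballot.

An inactive voter obtains at most $1/c(C)\le1/|E|\le2/m$ from any feasible set. An active voter obtains nothing from $E$. By Lemma~\ref{lem:scales}(ii), every fixed feasible set has expected welfare at most $6/m$ in a random scenario. As in Theorem~\ref{thm:value-lb}, comparing with $O_J$ shows that every rule has distortion at least $\sqrt{mL}/12$.
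\end{proof}

\section{Social Welfare Functions}\label{sec:swf}

Finally, we consider rankings as outcomes, with voters again ranking by value. One output must now serve all prefix lengths at once. Applying Theorem~\ref{thm:value-ub} to each length separately would leave one remainder per length. In a step resembling the prefix argument of \citet{KAM26}, we instead compare position $j$ of the benchmark with the $j$th group of candidates in score order. This leaves a single remainder.

Let $D:=\lceil\sqrt{mH_m}\,\rceil$, and index the candidates so that $h(a_1)\ge\cdots\ge h(a_m)$. For $\ell\ge0$, let $Q_\ell:=\{a_i:i\le\min\{\ell D,m\}\}$.

\begin{lemma}\label{lem:prefix}
For every ranking $\sigma^*$, there is a set $B\subseteq C$ with $h(B)\le H_m/D$ such that $\sigma^*[\ell]\subseteq Q_\ell\cup B$ for all $\ell\in[m]$.
\end{lemma}

\begin{proof}
Let $B:=\{\sigma^*_j:j\in[m],\ \sigma^*_j\notin Q_j\}$. For $j\le\ell$, the candidate $\sigma_j^*$ lies in $B$ or in $Q_j\subseteq Q_\ell$. This proves the inclusion.

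If $\sigma^*_j\notin Q_j$, then $Q_j\setminus Q_{j-1}$ has exactly $D$ members, each with score at least $h(\sigma_j^*)$. Hence $h(\sigma^*_j)\le h(Q_j\setminus Q_{j-1})/D$. The sets $Q_j\setminus Q_{j-1}$ are disjoint, so summing over these $j$ gives $h(B)\le h(C)/D=H_m/D$.
\end{proof}

For $r\in[D]$, let $\sigma^r$ be the ranking that starts with $a_r,a_{r+D},a_{r+2D},\ldots$, for as long as the index is at most $m$, and then lists the other candidates in any order. The rule \textsc{RoundRobinRanking} returns $\sigma^r$ for a uniformly random $r$ with probability $1/2$. Otherwise, it returns a uniformly random ranking.

\begin{theorem}\label{thm:swf-ub}
For subadditive utilities and unknown, voter-specific weights, \textsc{RoundRobinRanking} has distortion at most $2\lceil\sqrt{mH_m}\,\rceil$.
\end{theorem}

\begin{proof}
Fix a ranking $\sigma^*$, and let $B$ be given by Lemma~\ref{lem:prefix}. By construction, $Q_\ell\subseteq\bigcup_{r\in[D]}\sigma^r[\ell]$. So, for every voter $v$ and length $\ell$,
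\[
u_v(\sigma^*[\ell])\le\sum_{r=1}^Du_v(\sigma^r[\ell])+\sum_{a\in B}u_v(a).
\]
The last sum does not depend on $\ell$. Multiply by $\delta_{v\ell}$, sum over $\ell$, and average over $v$. By Lemma~\ref{lem:harmonic}, we obtain
\[
\SW(\sigma^*)\le\sum_{r=1}^D\SW(\sigma^r)+h(B)\le\sum_{r=1}^D\SW(\sigma^r)+\frac Dm.
\]
Monotonicity gives $\SW(\sigma)\ge\SW(\{\sigma_1\})$ for every ranking $\sigma$. A uniformly random ranking therefore has expected welfare at least $1/m$. Thus, the right side above is at most $2D$ times the expected welfare of the rule.
\end{proof}

We next show that this bound is optimal, even under either of two natural restrictions.

\begin{theorem}\label{thm:swf-lb}
For $m\ge2^{12}$, every social welfare function has distortion at least $\sqrt{m\log_2m}/20$. This holds in each of the following cases:
\begin{enumerate}
\item[(a)] utilities are additive, and weights may differ between voters;
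\item[(b)] utilities are submodular, and weights are identical, even if the rule knows them.
\end{enumerate}
\end{theorem}

\begin{proof}
Use the plain profile with $L=\lfloor\frac13\log_2m\rfloor\ge\frac14\log_2m$. Every active voter has $\delta_{vK}=1$.

In case (a), an inactive voter has additive utility $1/m$ for each candidate, and $\delta_{v1}=1$. In case (b), she has $u_v(S)=1/m$ for every nonempty set $S$, and $\delta_{vK}=1$. The latter function is monotone and submodular, and its singleton values sum to one. In both cases her utility is consistent with her ballot, and she obtains exactly $1/m$ from every ranking.

Active voters value only candidates in $Z$. Hence, every ranking $\sigma$ satisfies
\[
\SW(\sigma)\le\SW_{\mathrm{act}}(\sigma[K]\cap Z)+\frac1m.
\]
The input of the rule does not depend on the scenario. By Lemma~\ref{lem:scales}(ii), there is thus a scenario in which the rule has expected welfare at most $5/m$. A ranking that starts with $O_J$ has welfare at least $\frac12\sqrt{L/m}$ by Lemma~\ref{lem:scales}(i). The ratio is at least $\sqrt{mL}/10\ge\sqrt{m\log_2m}/20$.
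\end{proof}

The two restrictions cannot be imposed together in Theorem~\ref{thm:swf-lb}. When both hold, the single-winner argument of \citet{EKPS24} applies to all prefixes at once.

\begin{proposition}\label{prop:additive}
For additive utilities and unknown identical weights, the optimal distortion is $\Theta(\sqrt m)$.
\end{proposition}

\begin{proof}
The lower bound is the single-winner bound, obtained by putting all weight on $\ell=1$. For the upper bound, let $s:=\lceil\sqrt m\rceil$, and let $T$ be the set of entries of the tuple $X$ from Lemma~\ref{lem:stable}. With probability $1/2$, return a ranking that starts with $T$ in uniformly random order. Otherwise, return a uniformly random ranking.

Let $Y_\ell$ be the expected welfare of the first $\ell$ positions under the first option. Under the second option, this quantity is $\ell/m$. Since the weights are identical, it suffices to show that every set $O$ of size $\ell$ satisfies $\SW(O)\le s(Y_\ell+\ell/m)$.

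If $\ell>s$, then $\SW(O)\le1\le s\ell/m$. If $\ell\le s$, each member of $T$ lies in the first $\ell$ positions with probability at least $\ell/s$, so $Y_\ell\ge(\ell/s)\,\E[\SW(T)]$. For all $v$ and $a$, we have $u_v(a)\le u_v(T)+\one[a\succ_vX]$. Lemma~\ref{lem:stable} then gives $\SW(a)\le\E[\SW(T)]+1/s$. Summing over $a\in O$ yields
\[
\SW(O)\le sY_\ell+\frac\ell s\le s\Bigl(Y_\ell+\frac\ell m\Bigr).
\]
The distortion is therefore at most $2s$.
\end{proof}

\section{Conclusion}

We determined the optimal distortion of participatory budgeting under both ranked ballot formats, and of social welfare functions with unknown position weights. In each case it is $\Theta(\sqrt{m\log m})$, which exceeds the single-winner bound by a factor of order $\sqrt{\log m}$. The extra factor arises when an outcome can serve a voter through many candidates, while the rule does not know over how many candidates her utility is spread.

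Some questions remain. Our rules are not designed to be truthful, so the optimal distortion of truthful ordinal budgeting lies between $\Omega(\sqrt{m\log m})$ and the $O(\sqrt m\log m)$ bound of \citet{BDG18}. Our two budgeting lower bounds also use different utilities for the inactive voters. It would be interesting to know whether distortion $O(\sqrt m)$ becomes possible when each voter submits both a ranking by value and a ranking by value for money.

\end{document}
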